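\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\id}{id}
\def\CB{{\mathcal{B}}}
\def\CC{{\mathcal{C}}}
\def\CE{{\mathcal{E}}}
\def\CO{{\mathcal{O}}}
\def\BC{{\mathbf{C}}}
\def\BZ{{\mathbf{Z}}}
\def\eps{\varepsilon}
\def\Lotimes{\otimes^{\mathbf{L}}}

\begin{document}
\title{Markov $2$-traces on arbitrary Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Rouquier \cite[Theorem 4.5]{Rou2} has studied the Markov property for the Hochschild homology
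of $2$-braid groups, which gives in type $A$ the triply graded homology of links
\cite{KhRo,Kh}. His theorem concerns finite Coxeter groups and complex coefficients, and
stabilization is an isomorphism in the derived category of a polynomial ring $P$. We remove
these three restrictions. We obtain a Markov $2$-trace on all Coxeter groups of finite rank,
over any commutative ring containing the entries of a Cartan matrix, and stabilization is a
homotopy equivalence of complexes of $P$-modules (Theorem \ref{th:main}). This comes from a
stronger locality property: the homology of a word depends only on the Cartan entries of
interlaced pairs of letters. In particular, the homology is multiplicative on braids from
disjoint sets of generators, however these are joined in the Coxeter graph
(Theorem \ref{th:local} and Corollary \ref{cor:local}).

One would like cyclic invariance to hold in the homotopy category of $P$-modules as well. We
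show that this is false (Proposition \ref{pr:false}). Already in type $A_2$ and in the derived
category, the action of $P$ has to be twisted by an element of $W$. So the $P$-linear cyclic
invariance asserted in \cite[Theorems 4.5, 4.9 and 5.1]{Rou2} needs a correction, which does
not affect the statements about dimensions. We prove the twisted statement in the derived
category, and we show that it fails in the homotopy category for a group of rank $4$. The twist
disappears when $P$ is replaced by the dg algebra of functions on the derived fixed locus of the
braid: this gives an invariant of both Markov moves, for all Coxeter groups
(Theorem \ref{th:fixed}).

For infinite Coxeter groups, the closest earlier result is that of Lasy \cite{La}, who proves
the Markov property for the Euler characteristic in the complex geometric representation. In
type $A$, the integral theory is due to Krasner \cite{Kr}, a homotopy version of stabilization is
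in \cite{Ho}, and the formula for connected sums is due to Rasmussen \cite[Lemma 7.8]{Ra}. Our
main tool, Lemma \ref{le:product}, is a version for an arbitrary Cartan matrix of the edge rings
of \cite{KhRo,Ra}. Theorem \ref{th:fixed} extends to all types and coefficients a structure
found in type $A$ by Gorsky and Hogancamp \cite{GoHo} (cf.\ also \cite{GoHoMe}), and we use
their ideas of dot-sliding homotopies and of uniqueness by obstruction theory.

In \S\ref{se:braid}, we attach a $2$-braid group to a Cartan matrix. The results are stated in
\S\ref{se:traces} and proved in \S\ref{se:proofs}.

\section{Notations}
We fix a commutative ring $k$, over which unadorned tensor products are taken. Modules are
graded, and $M\langle n\rangle_d=M_{n+d}$. Given a graded algebra $R$, we write $\Ho^b(R)$ for
the bounded homotopy category of $R$-modules and $D(R)$ for their derived category. The latter
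notation is also used for dg algebras with an internal grading. Restriction along a morphism of
algebras $f$ is denoted by $f^*$, and ${}^wN=(w^{-1})^*N$ when $w$ is an automorphism. Given a
family $X=(X_i)_{i\in\BZ}$, we put $X\{1\}_i=X_{i-1}$.

Additive functors, including $\Tor_i$, are applied to complexes term by term. For functors of
several variables, we then take the total complex, with the usual signs.

Let $x_1,\ldots,x_n$ be elements of degree $1$ of a commutative algebra $R$. The Koszul dg
algebra $R[\eta_1,\ldots,\eta_n]$ with $d\eta_j=x_j$ has exterior generators $\eta_j$ of
cohomological degree $-1$ and internal degree $1$. A dg module over it is a complex of
$R$-modules with anticommuting $R$-linear maps $h_j$ of square zero such that $dh_j+h_jd=x_j$.

\section{$2$-braid groups}
\label{se:braid}
\subsection{Braid groups and bimodules}
Let $(W,S)$ be a Coxeter system with $S$ finite and Coxeter matrix $(m_{st})$. Let $B_S$ be its
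braid group, with generators $\sigma_s$, and $l:B_S\to\BZ$ the morphism with $l(\sigma_s)=1$.

Let $A=(a_{st})_{s,t\in S}$ be a matrix over $k$ with $a_{ss}=2$. For now, we assume no relation
between $A$ and $W$. We put
$$P=P_S=k[\alpha_s]_{s\in S}\quad\text{and}\quad Q=Q_S=P[u_s]_{s\in S},$$
with all variables in degree $1$. An element $s\in S$ acts on $P$ by
$s(\alpha_t)=\alpha_t-a_{st}\alpha_s$. Define a morphism of algebras
$$\tau:P\to Q,\quad \alpha_t\mapsto\alpha_t-\sum_s a_{st}u_s.$$
A $Q$-module is a $P$-bimodule, with the left action given by the inclusion and the right action
by $\tau$. Given two $Q$-modules, we put $MN=M\otimes_PN$, where $u_s$ acts by
$u_s\otimes1+1\otimes u_s$. This is a monoidal structure with unit $P=Q/(u_s)_s$. We denote by
$\CE_S$ the monoidal subcategory of modules that are finitely generated and projective as left
$P$-modules.

When $A$ is invertible, we have $Q=P\otimes P$ and $Q$-modules are the same as $P$-bimodules.
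This covers the setting of \cite{Rou2}, where $W$ is finite, $k=\BC$ and
$a_{st}=-2\cos(\pi/m_{st})$. Proposition \ref{pr:real} explains why $Q$ is needed in general.

\subsection{Lift}
\label{se:lift}
Given $s\in S$, we put $\ell_s=\alpha_s-u_s$ and
$$\theta_s=P[u_s]/(u_s\ell_s),\qquad \Gamma_s=P[u_s]/(\ell_s),$$
where $u_t$ acts by zero for $t\neq s$. Let $\pi:\theta_s\to P$ be the quotient by $u_s$.
Following \cite{Rou1,Rou2}, we consider the complexes
$$F_s=\bigl(\theta_s\langle1\rangle\xrightarrow{\pi}P\langle1\rangle\bigr)
\quad\text{and}\quad
F_s^{-1}=\bigl(P\langle-1\rangle\xrightarrow{\ell_s}\theta_s\bigr),$$
with $\theta_s$ in cohomological degree $0$. The differential of each of them defines a
homotopy $h$ on the other, with $h^2=0$ and $dh+hd=\ell_s$.

We say that $A$ is \emph{adapted} to $(W,S)$ if $F_sF_tF_s\cdots\simeq F_tF_sF_t\cdots$ in
$\Ho^b(Q)$, with $m_{st}$ factors on each side, whenever $m_{st}$ is finite. The next
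proposition is a reformulation of known results.

\begin{prop}
\label{pr:braid}
We have $F_sF_s^{-1}\simeq P\simeq F_s^{-1}F_s$ in $\Ho^b(Q)$. The matrix $A$ is adapted in
each of the following cases:
\begin{itemize}
\item $A$ is the image in $k$ of a generalized Cartan matrix with Weyl group $W$;
\item $k$ is an algebra over the ring generated by the numbers $2\cos(\pi/m_{st})$, and
$a_{st}=-2\cos(\pi/m_{st})$ whenever $m_{st}$ is finite.
\end{itemize}
\end{prop}

Given a word $\omega=(s_1^{\eps_1},\ldots,s_n^{\eps_n})$ with $\eps_j=\pm1$, we put
$F_\omega=F_{s_1}^{\eps_1}\cdots F_{s_n}^{\eps_n}$. These are the objects of the $2$-braid
group $\CB_S$, a full subcategory of $\Ho^b(\CE_S)$. When $A$ is adapted, the isomorphism class
of $F_\omega$ depends only on the braid $b$ defined by $\omega$, and we write $F_b$ for it.

The complex $F_\omega$ is a complex of modules over $R_\omega=P[v_1,\ldots,v_n]$, where $v_j$ is
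the action of $u_{s_j}$ on the $j$-th factor. The element $u_s$ acts by
$U_s=\sum_{s_j=s}v_j$. We put
$$\ell_j=\alpha_{s_j}-\sum_{i<j}a_{s_is_j}v_i-v_j.$$
The homotopies of the factors make $F_\omega$ a dg module over $R_\omega[\eta_1,\ldots,\eta_n]$,
with $d\eta_j=\ell_j$. Note that
\begin{equation}
\label{eq:BS}
\theta_{s_1}\cdots\theta_{s_n}=R_\omega/(v_j\ell_j)_j\quad\text{and}\quad
\Gamma_{s_1}\cdots\Gamma_{s_n}=R_\omega/(\ell_j)_j.
\end{equation}

\subsection{Parabolic subgroups}
Given $I\subset S$, we use the restriction of $A$ to $I$ to define $\CE_I$. There is a monoidal
functor
$$\gamma_I:\CE_I\to\CE_S,\quad M\mapsto P\otimes_{P_I}M,$$
where $u_t$ acts by zero for $t\notin I$. It sends $F_s^{\pm1}$ to $F_s^{\pm1}$ for $s\in I$.
Let $\rho_I:P\to P_I$ be the quotient by the $\alpha_t$ with $t\notin I$.

\section{Hochschild homology and traces}
\label{se:traces}
\subsection{Markov $2$-traces}
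We use the definition of \cite[Definition 4.2]{Rou2}, with a constant target. Consider a family
of Coxeter systems with adapted matrices, stable under passing to subsets of $S$.

\begin{defi}
Let $\CC$ be a category with endofunctors $T_+$ and $T_-$. A Markov $2$-trace consists of
functors $\Phi_S:\CB_S\to\CC$ such that there are isomorphisms
$$\Phi_S(MN)\simeq\Phi_S(NM)\quad\text{and}\quad
\Phi_S\bigl(\gamma_{S\setminus s}(L)F_s^{\pm1}\bigr)\simeq T_\pm\Phi_{S\setminus s}(L),$$
functorial in $M,N\in\CB_S$ and $L\in\CB_{S\setminus s}$, for all $s\in S$.
\end{defi}

\subsection{Hochschild homology}
\subsubsection{Main Theorem}
Given $M\in\CE_S$, let $C(M)=C_S(M)$ be the Koszul complex of the operators $(u_s)_{s\in S}$ on
$M$. It is a bounded complex of projective $P$-modules representing $P\Lotimes_QM$. We put
$$\HH_i(M)=\HH_i^S(M)=\Tor_i^Q(P,M)=H^{-i}(C(M)).$$
This is the Hochschild homology of $P$ when $A$ is invertible. We obtain a functor
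$\HH_*:\Ho^b(\CE_S)\to\Ho^b(P)^\BZ$. Let
$$K_s=\bigl(k[\alpha_s]\langle-1\rangle\xrightarrow{\alpha_s}k[\alpha_s]\bigr),$$
in cohomological degrees $-1$ and $0$.

\begin{thm}
\label{th:main}
For any $k$ and $A$, there are isomorphisms as follows, functorial in $M$ and $N$.
\begin{enumerate}
\item Given $M,N\in\Ho^b(\CE_S)$, we have $\HH_*(MN)\simeq\HH_*(NM)$ in $\Ho^b(k)^\BZ$.
\item Let $\omega=(s_1^{\eps_1},\ldots,s_n^{\eps_n})$ and $w=s_1\cdots s_n$, acting on $P$.
Given $M\in\Ho^b(\CE_S)$, we have $\HH_*(F_\omega M)\simeq{}^w\HH_*(MF_\omega)$ in $D(P)^\BZ$.
\item Let $s\in S$ and $I=S\setminus s$. Given $M\in\Ho^b(\CE_I)$, we have in $\Ho^b(P)^\BZ$
\begin{align*}
\HH_*^S\bigl(\gamma_I(M)F_s\bigr)&\simeq\bigl(\HH_*^I(M)\otimes K_s\bigr)[-1]\{1\},\\
\HH_*^S\bigl(\gamma_I(M)F_s^{-1}\bigr)&\simeq\HH_*^I(M)\otimes K_s.
\end{align*}
\end{enumerate}
\end{thm}

The quotient map $K_s\to k$ is a homotopy equivalence over $k$. So, in $D(P)$, one can replace
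$-\otimes K_s$ by $\rho_I^*$, and this recovers the stabilization formulas of \cite{Rou2}. We
also deduce the following.

\begin{cor}
The functors $\HH_*^S$ form a Markov $2$-trace on all Coxeter systems of finite rank with an
adapted matrix over $k$. It takes values in $\Ho^b(k)^\BZ$, with $T_+=[-1]\{1\}$ and $T_-=\Id$.
\end{cor}

\subsubsection{Locality}
Let $I_1,\ldots,I_n$ be subsets of $S$. We say that $t$ \emph{separates} $s$ if there are
$i\le j\le i'$ with $s\in I_i\cap I_{i'}$ and $t\in I_j$. This holds in particular when $s$ and
$t$ lie in the same $I_j$.

\begin{thm}
\label{th:local}
Let $A'$ be a second matrix with diagonal entries $2$, such that $a'_{st}=a_{st}$ whenever $t$
separates $s$. The functors
$$\CE_{I_1}\times\cdots\times\CE_{I_n}\to D(P),\quad
(M_1,\ldots,M_n)\mapsto C\bigl(\gamma_{I_1}(M_1)\cdots\gamma_{I_n}(M_n)\bigr)$$
defined with $A$ and with $A'$ are isomorphic.
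\end{thm}

Two distinct letters $s,t$ are \emph{interlaced} in $\omega$ if, forgetting exponents, $\omega$
has a subsequence $s,t,s,t$ or $t,s,t,s$.

\begin{cor}
\label{cor:local}
\begin{enumerate}
\item The isomorphism class of $\HH_*(F_\omega)$ in $\Ho^b(k)^\BZ$ depends only on those entries
$a_{st}$ for which $s$ and $t$ are interlaced in $\omega$.
\item Let $S=I\sqcup J$. We have
$C_S(\gamma_I(M)\gamma_J(N))\simeq C_I(M)\otimes C_J(N)$ in $D(P)$, functorially in $M\in\CE_I$
and $N\in\CE_J$. If $k$ is a field, then
$$\HH^S_*\bigl(\gamma_I(M)\gamma_J(N)\bigr)\simeq\HH^I_*(M)\otimes\HH^J_*(N)$$
as complexes of $P$-modules, for all bounded complexes $M$ and $N$.
\end{enumerate}
\end{cor}

Assume $k$ is a field and $A$ is adapted. We put
$$\chi(M)=\sum_{i,j,d}(-1)^j\dim\HH_i(M^j)_d\,z^iq^d\quad\text{and}\quad
\mathrm{tr}(b)=\chi(F_b)/\chi(P).$$
Then $\mathrm{tr}(bb')=\mathrm{tr}(b)\mathrm{tr}(b')$ for $b\in B_I$ and $b'\in B_J$ with
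$I\cap J=\emptyset$. The Markov property is the case $b'=\sigma_s^{\pm1}$. For Weyl groups and
$k=\BC$, this trace is Gomi's trace \cite{Go} up to normalization, by Webster and Williamson
\cite{WeWi}.

\subsubsection{Optimality}
In Theorem \ref{th:main}(2), the twist cannot be omitted, and the derived category cannot be
replaced by the homotopy category.

\begin{prop}
\label{pr:false}
Let $k$ be a field.
\begin{enumerate}
\item Let $S=\{s,t\}$ and $a_{st}=a_{ts}=-1$. Then $\HH_0(F_sF_t^{-1}F_s^{-1})$ and
$\HH_0(F_t^{-1})$ are not isomorphic in $D(P)$.
\item Let $S=\{0,1,2,3\}$ and let $A$ be the simply laced Cartan matrix of the graph with edges
$01$, $12$, $23$, $13$. Let $M=(F_1F_2F_3)^2$ and let $s$ be the generator $0$. Then
$\HH_0(F_s^{-1}M)$ and ${}^s\HH_0(MF_s^{-1})$ are not isomorphic in $\Ho^b(P)$.
\end{enumerate}
\end{prop}

Both matrices have determinant $\pm3$. So, for $k=\BC$, these examples concern ordinary Soergel
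bimodules for the geometric representation.

We consider now ordinary Hochschild homology for other representations. Let $k$ be a field of
characteristic not $2$. Let $V$ be a finite-dimensional vector space with vectors $e_s$ and
linear forms $\alpha_t$ such that $\alpha_t(e_s)=a_{st}$. Given $M\in\CE_S$, we make
$M_V=k[V]\otimes_PM$ into a $k[V]$-bimodule, where $\lambda\in V^*$ acts on the right by
$\lambda-\sum_s\lambda(e_s)u_s$. This is a monoidal functor, and
$(\theta_s)_V=k[V]\otimes_{k[V]^s}k[V]$. Define $\chi_V$ as we defined $\chi$, using the
Hochschild homology $\HH_i(k[V],M_V)$.

\begin{prop}
\label{pr:real}
The following assertions are equivalent:
\begin{itemize}
\item the vectors $e_s$ are linearly independent;
\item for every $s\in S$, there is $c_s$ such that $\chi_V(F_\omega F_s)=c_s\chi_V(F_\omega)$
for all words $\omega$ in $S\setminus s$.
\end{itemize}
When they hold, $c_s=-z(1-q)/(1+zq)$.
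\end{prop}

When the $e_s$ form a basis of the complex geometric representation, the second assertion is
Lasy's theorem \cite{La}.

\subsection{Fixed points and links}
\label{se:fixed}
We assume here that $A$ is adapted. Let $\omega$ be a word representing $b\in B_S$, with image
$w\in W$. Up to a grading shift, the cohomology of $F_\omega$ is
$\Gamma_{s_1}\cdots\Gamma_{s_n}$. Since $\Gamma_s\Gamma_s=P$, this module depends only on $w$,
and we denote it by $\Gamma_w$. It is free of rank one over $P$, and $u_s$ acts on it by a linear
form $u_s(w)\in P$. Consider the Koszul dg algebras
$$\Lambda_w=Q[\xi_s]_{s\in S}\text{ with }d\xi_s=u_s(w)-u_s,\quad\text{and}\quad
D_w=P\otimes_Q\Lambda_w.$$
When $A$ is invertible, $D_w$ is the algebra of functions on the derived fixed locus of $w$ in
$\mathrm{Spec}\,P$.

We have $R_\omega=P[\ell_1,\ldots,\ell_n]$. By (\ref{eq:BS}), there are unique $c_{sj}\in k$ with
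$u_s(w)-U_s=\sum_jc_{sj}\ell_j$. This gives a morphism of dg algebras
\begin{equation}
\label{eq:Lambda}
\Lambda_w\to R_\omega[\eta_1,\ldots,\eta_n],\quad u_s\mapsto U_s,\quad
\xi_s\mapsto\sum_jc_{sj}\eta_j.
\end{equation}
So $F_\omega$ is a dg $\Lambda_w$-module, and $\HH_i(F_\omega)$ is a dg $D_w$-module.

Consider pairs $(D,X)$, where $D$ is a dg algebra and $X=(X_i)_{i\in\BZ}$ is a family of dg
$D$-modules. We use the equivalence relation on pairs generated by $(D,X)\sim(D',X')$ when there
is a quasi-isomorphism of dg algebras $f:D\to D'$ with $X_i\simeq f^*X'_i$ in the derived
category for all $i$. We put $\nu=\lfloor(|S|+l(b))/2\rfloor$ and
$$N_S(b)=\bigl(D_w,\ (\HH_{i+\nu}(F_\omega)[\nu])_{i\in\BZ}\bigr).$$

\begin{thm}
\label{th:fixed}
The isomorphism class of $\HH_i(F_\omega)$ in the derived category of $D_w$ depends only on $b$.
Furthermore,
\begin{itemize}
\item $N_S(bb')\sim N_S(b'b)$ for $b,b'\in B_S$;
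\item $N_S(b\sigma_s^{\pm1})\sim N_{S\setminus s}(b)$ for $s\in S$ and $b\in B_{S\setminus s}$.
\end{itemize}
\end{thm}

In type $A$, Markov's theorem gives the following replacement for \cite[Theorem 4.9]{Rou2}.

\begin{cor}
For any commutative ring $k$, the equivalence class of $N_S(b)$ is an invariant of the oriented
link obtained by closing $b$.
\end{cor}

\section{Proofs}
\label{se:proofs}
\subsection{Braid relations}
\begin{proof}[Proof of Proposition \ref{pr:braid}]
By (\ref{eq:BS}), $\theta_s\theta_s$ is the quotient of $P[v_1,v_2]$ by $v_1(\alpha_s-v_1)$ and
$v_2(\alpha_s-2v_1-v_2)$. The sum of these relations is $U(\alpha_s-U)$, where $U=v_1+v_2$. So
$\theta_s\theta_s$ is a free $\theta_s$-module with basis $1,v_1$, where $u_s$ acts by $U$. Up to
sign, the component $\theta_s\to\theta_s\theta_s$ of the differential sends $1$ to
$\alpha_s-U-v_1$ in $F_sF_s^{-1}$, and to $\alpha_s-v_1$ in $F_s^{-1}F_s$. In both cases, this
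element and $1$ form a basis. The component $\theta_s\theta_s\to\theta_s$ sends $1$ to $\pm1$.
After removing the two resulting contractible summands, only $P$ remains.

For the braid relations, we can assume $S=\{s,t\}$ and $m=m_{st}<\infty$, by applying
$\gamma_{\{s,t\}}$. By base change, we can assume $k$ is the Dedekind domain $\CO=\BZ$ in the
first case, and $\CO=\BZ[2\cos(\pi/m)]$ in the second.

We use the following result. Consider a balanced realization of $W$ over $\CO$ that satisfies
Demazure surjectivity, with polynomial ring $R$. Assume the two-coloured quantum binomial
coefficients $\genfrac{[}{]}{0pt}{}{m}{j}$ vanish for $0<j<m$. Then the complexes
$R\otimes_{R^r}R\to R$, for $r\in S$, satisfy the braid relation in the homotopy category of
graded $R$-bimodules. This is \cite[Proposition 6.11]{AcRiVa} combined with the main theorem of
\cite{Ab}; cf.\ \cite[\S2.4]{Sa}. In characteristic zero, the braid relation goes back to
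\cite{Rou1}.

Take $R=P[y_s,y_t]$, with $r(y_{r'})=y_{r'}-\delta_{rr'}\alpha_r$. Since $A$ is invertible over
the fraction field of $\CO$, this is a realization of $W$. It is balanced and satisfies Demazure
surjectivity. The binomial coefficients vanish, because $[m]=0$ and $[j]\neq0$ for $0<j<m$.

Let $y_r$ act on the right of $M[y_s,y_t]$ by $y_r-u_r$. This defines a monoidal functor
$M\mapsto M[y_s,y_t]$ from $\CE_S$ to $R$-bimodules, sending $\theta_r$ to $R\otimes_{R^r}R$.
Morphisms of bimodules between objects in its image are $Q[y_s,y_t]$-linear. So we can reduce the
homotopy equivalence above modulo $(y_s,y_t)$, and we obtain the braid relation in $\Ho^b(Q)$.
\end{proof}

\subsection{Multiple products}
Let $I_1,\ldots,I_n$ be subsets of $S$ whose union is $S$. Let
$T=Q_{I_1}\otimes\cdots\otimes Q_{I_n}$, with variables $\alpha_t^{(j)}$ and $u_t^{(j)}$ for
$t\in I_j$. Let $R$ be the polynomial algebra over $P$ on variables $v_t^{(j)}$, for
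$1\le j\le n$ and $t\in I_j$. We make $R$ a $T$-algebra by
\begin{equation}
\label{eq:phi}
u_t^{(j)}\mapsto v_t^{(j)},\qquad
\alpha_t^{(j)}\mapsto\alpha_t-\sum_{i<j}\sum_{s\in I_i}a_{st}v_s^{(i)},
\end{equation}
and a $Q$-algebra by $u_s\mapsto U_s=\sum_{j:\,s\in I_j}v_s^{(j)}$. The $U_s$ are part of a
system of variables of $R$ over $P$, so $R$ is free over $Q$. We put $\bar R=R/(U_s)_{s\in S}$.

\begin{lemma}
\label{le:product}
There is an isomorphism in $D(\bar R)$, functorial in $M_j\in\CE_{I_j}$,
$$P\Lotimes_Q\bigl(\gamma_{I_1}(M_1)\cdots\gamma_{I_n}(M_n)\bigr)\simeq
\bar R\Lotimes_T(M_1\otimes\cdots\otimes M_n).$$
\end{lemma}

\begin{proof}
The image of $\alpha_t^{(j)}$ in (\ref{eq:phi}) is the right action of $\alpha_t$ on the product
of the first $j-1$ factors. So, for arbitrary modules $L_j$, we have
$$R\otimes_T(L_1\otimes\cdots\otimes L_n)=\gamma_{I_1}(L_1)\cdots\gamma_{I_n}(L_n).$$
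Take for $L_j$ a free resolution of $M_j$ over $Q_{I_j}$. Since $M_j$ is projective over
$P_{I_j}$, the map $L_j\to M_j$ is a homotopy equivalence of left $P_{I_j}$-modules. In
particular, $L_1\otimes\cdots\otimes L_n$ is a free resolution of $M_1\otimes\cdots\otimes M_n$
over $T$.

The last factor of the product enters through $-\otimes_{P_{I_n}}L_n$. So replacing $L_n$ by
$M_n$ gives a quasi-isomorphism. Since $-\otimes_{P_{I_n}}M_n$ is exact, induction on $n$ gives
$$R\Lotimes_T(M_1\otimes\cdots\otimes M_n)\simeq\gamma_{I_1}(M_1)\cdots\gamma_{I_n}(M_n).$$
We conclude by applying $P\Lotimes_Q-$, since $P\Lotimes_QR=\bar R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:local}]
For each $s$ lying in no $I_j$, we append the subset $\{s\}$ and the unit of $\CE_{\{s\}}$. This
creates no new separation between distinct elements, so we can assume the $I_j$ cover $S$. The
algebras $T$ and $\bar R$ do not involve $A$. By Lemma \ref{le:product}, it is enough to show that
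$A$ and $A'$ define the same map $T\to\bar R$.

Let $t\in I_j$ and suppose $t$ does not separate $s$. The indices $i$ with $s\in I_i$ are then
all smaller than $j$, or all larger than $j$. So the coefficient of $a_{st}$ in the image of
$\alpha_t^{(j)}$ is $-U_s$ or $0$. It vanishes in $\bar R$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:local}(2)]
Take $I_1=I$ and $I_2=J$. Then $\bar R=P=P_I\otimes P_J$, and $T\to\bar R$ is the tensor product
of the quotient maps $Q_I\to P_I$ and $Q_J\to P_J$. Lemma \ref{le:product} gives the first
assertion. The second follows from the K\"unneth formula.
\end{proof}

\subsection{Markov moves}
\begin{proof}[Proof of Theorem \ref{th:main}]
Let $\iota$ be the involution of $Q$ given by $\alpha_t\mapsto\tau(\alpha_t)$ and
$u_s\mapsto-u_s$. We apply Lemma \ref{le:product} with $I_1=I_2=S$. We have $\bar R=Q$, and the map
$T=Q\otimes Q\to\bar R$ is the identity on the first factor and $\iota$ on the second. So
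$\HH_i(MN)$ is the restriction to $P$ of
$$G_i(M,N)=\Tor_i^Q(M,\iota^*N).$$
We have $G_i(N,M)\simeq\iota^*G_i(M,N)$, hence
\begin{equation}
\label{eq:cyclic}
\HH_i(MN)\simeq G_i(M,N)|_P\quad\text{and}\quad\HH_i(NM)\simeq\tau^*G_i(M,N).
\end{equation}
These are isomorphisms of additive bifunctors, so they extend to complexes. This proves (1).

\smallskip
To prove (2), we move the letters of $\omega$ one at a time. So we can assume
$F_\omega=F=F_s^{\pm1}$. The complex $X=G_i(F,M)$ is killed by $u_t$ for $t\neq s$. The homotopy
$h$ of $F$ makes it a dg module over $E=P[u_s][\eta]$, with $d\eta=\ell_s$, functorially in $M$.
The map
$$p:E\to P,\quad u_s\mapsto\alpha_s,\quad\eta\mapsto0$$
is a quasi-isomorphism, so $p^*:D(P)\to D(E)$ is an equivalence. Let $f:P\to E$ be the inclusion
and let $g:P\to E$ be induced by $\tau\circ s$. We have
$$g(\alpha_t)=(\alpha_t-a_{st}u_s)-a_{st}(\alpha_s-2u_s)=\alpha_t-a_{st}\ell_s,$$
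hence $pf=pg=\id$. It follows that $f^*$ and $g^*$ are both inverse to $p^*$, so they are
isomorphic as functors $D(E)\to D(P)$. By (\ref{eq:cyclic}), $f^*X=\HH_i(FM)$ and
$g^*X={}^s\HH_i(MF)$. This proves (2).

\smallskip
Consider now the case $S=\{s\}$. We have $\HH_0(P)=P$ and $\HH_1(P)=P\langle-1\rangle$. The
cokernel of $u_s$ on $\theta_s$ is $P$ and its kernel is $P\ell_s$, so $\HH_0(\theta_s)=P$ and
$\HH_1(\theta_s)=P\langle-2\rangle$. The map $\pi$ induces $1$ on $\HH_0$ and $\alpha_s$ on
$\HH_1$. The map $\ell_s:P\langle-1\rangle\to\theta_s$ induces $\alpha_s$ on $\HH_0$ and $1$ on
$\HH_1$. Therefore
\begin{equation}
\label{eq:rankone}
\HH_1(F_s)\simeq K_s[-1],\qquad\HH_0(F_s^{-1})\simeq K_s,
\end{equation}
while $\HH_0(F_s)$ and $\HH_1(F_s^{-1})$ are contractible over $k[\alpha_s]$.

Let us return to a general $S$, and let $N$ be one of the objects $k[\alpha_s]$ and $\theta_s$ of
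$\CE_{\{s\}}$. The bounded complex $C_{\{s\}}(N)$ has free terms and free homology over
$k[\alpha_s]$, so it is homotopy equivalent to its homology. The K\"unneth map for
$C_I(M)\otimes C_{\{s\}}(N)$ is then an isomorphism, for any $M\in\CE_I$. This map is natural in
$M$ and $N$. So Corollary \ref{cor:local}(2) gives an isomorphism of complexes of $P$-modules
\begin{equation}
\label{eq:Kunneth}
\HH_*^S\bigl(\gamma_I(M)F_s^{\pm1}\bigr)\simeq\HH_*^I(M)\otimes\HH_*^{\{s\}}(F_s^{\pm1}),
\end{equation}
functorial in the complex $M$. Now (3) follows from (\ref{eq:rankone}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:local}(1)]
We change the entries one at a time, which is allowed since Theorems \ref{th:main} and
\ref{th:local} hold for arbitrary matrices. Suppose $s$ and $t$ are distinct and not interlaced.
By Theorem \ref{th:main}(1), we can rotate $\omega$ so that every occurrence of $s$ precedes every
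occurrence of $t$. Then $t$ does not separate $s$ for the subsets $I_j=\{s_j\}$, and Theorem
\ref{th:local} applies.
\end{proof}

\subsection{Counterexamples}
\begin{proof}[Proof of Proposition \ref{pr:false}]
In (1), Theorem \ref{th:main}(3) gives $\HH_0(F_t^{-1})\simeq P/(\alpha_t)$ in $D(P)$. By Theorem
\ref{th:main}(2), we have
$$\HH_0(F_sF_t^{-1}F_s^{-1})\simeq{}^s\bigl(P/(\alpha_t)\bigr)=P/(\alpha_s+\alpha_t).$$
These two modules have different annihilators.

\smallskip
In (2), let $I=\{1,2,3\}$ and $H=\HH_0^I((F_1F_2F_3)^2)$. The terms of $H$ are sums of shifts of
the modules $\HH_0^I(\theta_{s_1}\cdots\theta_{s_n})$, where $s_1\cdots s_n$ runs over the subwords
of $123123$. We determine their torsion from (\ref{eq:BS}), by setting the $U_r$ to zero.

In a proper subword, at most two letters occur twice, and $v_j=0$ for a letter that occurs once.
The module is then one of
$$P_I,\qquad P_I[v]/\bigl(v(\alpha_r-v)\bigr),\qquad
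P_I[v,v']/\bigl(vv',\,v(\alpha_r-v),\,v'(\alpha_{r'}-v')\bigr),$$
with $r\neq r'$. These are free over $P_I$.

For the full word, we have $v_{j+3}=-v_j$ for $j=1,2,3$, and
\begin{align*}
\ell_1&=\alpha_1-v_1,&\ell_4&=\ell_1+v_2+v_3,\\
\ell_2&=\alpha_2+v_1-v_2,&\ell_5&=\ell_2-v_1+v_3,\\
\ell_3&=\alpha_3+v_1+v_2-v_3,&\ell_6&=\ell_3-v_1-v_2.
\end{align*}
So the module is the quotient $Z$ of $P_I[v_1,v_2,v_3]$ by the relations
$$v_1\ell_1=v_2\ell_2=v_3\ell_3=0,\qquad v_1v_2=v_2v_3=-v_1v_3.$$
Let $Y=Zv_1v_2$. The quotient $Z/Y$ is free over $P_I$, with basis $1,v_1,v_2,v_3$. The element
$v_1v_2$ is killed by $\ell_1$, $\ell_2$, $\ell_3$, $v_2+v_3$ and $v_3-v_1$. The quotient of $Z$ by
these five linear forms is the polynomial ring $k[v_1]$, in which
$$v_2=-v_1,\quad v_3=v_1,\quad\alpha_1=\alpha_3=v_1,\quad\alpha_2=-2v_1.$$
The image of $v_1v_2$ in this ring is not zero. It follows that $Y$ is the torsion submodule of
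$Z$, and that
$$Y\simeq\bigl(P_I/(\alpha_1-\alpha_3,\ \alpha_2+2\alpha_1)\bigr)\langle-2\rangle.$$

By Corollary \ref{cor:local}(2) and (\ref{eq:rankone}), both $\HH_0(F_s^{-1}M)$ and
$\HH_0(MF_s^{-1})$ are isomorphic to $H\otimes K_s$. Suppose this complex is homotopy equivalent to
its twist by $s$. Taking torsion submodules is an additive functor, so $Y\otimes K_s$ is homotopy
equivalent to ${}^s(Y\otimes K_s)$. The differentials of these two complexes vanish modulo
$\alpha_0$. By the graded Nakayama lemma, a homotopy equivalence between them is an isomorphism.
So the ideal $(\alpha_1-\alpha_3,\alpha_2+2\alpha_1)$ of $P$ is stable under $s$. This is
impossible, since $s(\alpha_1-\alpha_3)=\alpha_1-\alpha_3+\alpha_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:real}]
The Hochschild homology of $M_V$ is the Koszul homology of the operators $\sum_s\lambda(e_s)u_s$,
where $\lambda$ runs over a basis of $V^*$.

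Assume the $e_s$ are independent. For a suitable basis, these operators are the $u_s$ and some
zero operators. So $\HH_*(k[V],M_V)$ is the homology of $k[V]\otimes_PC(M)\otimes\Omega$, where
$\Omega$ is a fixed exterior algebra. Let $I=S\setminus s$ and $M\in\CE_I$, and let $H_*(M)$ be the
homology of $k[V]\otimes_{P_I}C_I(M)\otimes\Omega$. As for (\ref{eq:Kunneth}), we obtain
$$\HH_*\bigl(k[V],(\gamma_I(M)\gamma_{\{s\}}(N))_V\bigr)\simeq
H_*(M)\otimes_{k[\alpha_s]}\HH_*^{\{s\}}(N)$$
for $N=k[\alpha_s]$ and $N=\theta_s$, naturally in $M$ and $N$. Over $k[\alpha_s]$, the graded
Euler characteristic of $\HH_*^{\{s\}}(F_s)$ is $-z(1-q)$, and that of
$\HH_*^{\{s\}}(k[\alpha_s])$ is $1+zq$. This gives the second assertion and the value of $c_s$.

Assume now the $e_s$ are dependent. Let $\{s_1,\ldots,s_n\}$ be a minimal dependent subset and
put $s=s_n$. We have $n\ge2$, since $\alpha_s(e_s)\neq0$. Let
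$M=\theta_{s_1}\cdots\theta_{s_{n-1}}$. The class of $\theta_r$ is a linear combination of those of
$F_r$ and $P$. So the second assertion would imply
$$\chi_V(M\theta_s)\chi_V(P)=\chi_V(M)\chi_V(\theta_s).$$
We set $z=0$. By (\ref{eq:BS}), the module $\HH_0(k[V],(M\theta_s)_V)$ is the quotient of
$k[V][v_1,\ldots,v_n]$ by quadrics and by the linear forms $\sum_j\lambda(e_{s_j})v_j$. So its
component of degree $1$ has dimension $\dim V+1$. The same description shows that $\HH_0$ is
$k[V]$ for each of $P_V$, $M_V$ and $(\theta_s)_V$. This is a contradiction.
\end{proof}

\subsection{Fixed points}
\begin{proof}[Proof of Theorem \ref{th:fixed}]
Let $\omega$ and $\omega'$ be two words for $b$. The complexes $F_\omega$ and $F_{\omega'}$ are
homotopy equivalent over $Q$, and they are invertible by Proposition \ref{pr:braid}. So, for
$m\neq0$,
$$\Hom_{\Ho^b(Q)}(F_\omega,F_{\omega'}\langle d\rangle[m])\simeq
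\Hom_{\Ho^b(Q)}(P,P\langle d\rangle[m])=0.$$
Lemma \ref{le:lift} below provides morphisms of dg $\Lambda_w$-modules
$F_\omega\leftarrow L\to F_{\omega'}$ that are homotopy equivalences over $Q$. Applying $\HH_i$
term by term, we obtain quasi-isomorphisms of dg $D_w$-modules. This proves the first assertion.

\smallskip
We can now assume that every element of $S$ occurs in $\omega$, by inserting pairs $s,s^{-1}$. We
use Lemma \ref{le:product} with $I_j=\{s_j\}$, so that $R=R_\omega$. We put
$\bar R_\omega=\bar R$ and $D_\omega=\bar R_\omega[\eta_1,\ldots,\eta_n]$, with $d\eta_j=\ell_j$.
The map (\ref{eq:Lambda}) is a morphism between two free resolutions of $\Gamma_w$ over $Q$. So it
induces a quasi-isomorphism $D_w\to D_\omega$. The action of $D_w$ is the restriction of the action
of $D_\omega$ on
\begin{equation}
\label{eq:word}
\HH_i(F_\omega)\simeq
\Tor_i^T\bigl(\bar R_\omega,\ F_{s_1}^{\eps_1}\otimes\cdots\otimes F_{s_n}^{\eps_n}\bigr),
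\end{equation}
where $\eta_j$ acts by the homotopy of the $j$-th factor. So we can replace $D_w$ by $D_\omega$.

Let $\omega'$ be obtained by moving the first letter of $\omega$ to the end. We keep the labels of
the letters, so that the algebra $T$ is the same for both words. There is an isomorphism
$$\bar R_{\omega'}\to\bar R_\omega,\quad v_j\mapsto v_j,\quad
\alpha_t\mapsto\alpha_t-a_{s_1t}v_1.$$
It is a morphism of $T$-algebras. This is clear from (\ref{eq:phi}) for the factors $j\ge2$. For
the first factor, it follows from the equality $\sum_ia_{s_is_1}v_i=\sum_ra_{rs_1}U_r=0$ in
$\bar R_\omega$. So we obtain an isomorphism $D_{\omega'}\simeq D_\omega$, under which the dg
modules (\ref{eq:word}) are isomorphic by reordering the factors. This proves cyclic invariance.

\smallskip
Finally, let $\omega$ be a word of length $n$ in $I=S\setminus s$ in which every element of $I$
occurs, and let $\omega'=(\omega,s^{\pm1})$. In $\bar R_{\omega'}$, we have $v_{n+1}=0$ and
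$\ell_{n+1}=\alpha_s-\sum_{r\in I}a_{rs}U_r=\alpha_s$. So
$\bar R_{\omega'}=\bar R_\omega\otimes k[\alpha_s]$, compatibly with (\ref{eq:phi}), and
$$D_{\omega'}=D_\omega\otimes\kappa,\quad\text{where }\kappa=k[\alpha_s][\eta]
\text{ and }d\eta=\alpha_s.$$
By naturality of the K\"unneth map, (\ref{eq:Kunneth}) is an isomorphism of dg
$D_\omega\otimes\kappa$-modules for $M=F_\omega$. The computation leading to (\ref{eq:rankone})
shows that $\HH_1(F_s)\simeq\kappa[-1]$ and $\HH_0(F_s^{-1})\simeq\kappa$ as dg $\kappa$-modules.
The two other components are contractible over $k$. The map of dg algebras $\kappa\to k$ is a
homotopy equivalence over $k$. So it induces a quasi-isomorphism $f:D_{\omega'}\to D_\omega$, and
in the derived category we have
$$\HH_i^S(F_\omega F_s)\simeq f^*\HH_{i-1}^I(F_\omega)[-1]\quad\text{and}\quad
\HH_i^S(F_\omega F_s^{-1})\simeq f^*\HH_i^I(F_\omega).$$
The integer $\nu$ increases by $1$ in the first case and is unchanged in the second. This proves
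the last assertion.
\end{proof}

\begin{lemma}
\label{le:lift}
Let $\Lambda=\Lambda_w$, let $F$ and $F'$ be bounded dg $\Lambda$-modules and let $f:F\to F'$ be a
homotopy equivalence of complexes of $Q$-modules. Assume
$\Hom_{\Ho^b(Q)}(F,F'\langle d\rangle[m])=0$ for all $m<0$ and all $d$. Then there are morphisms
of dg $\Lambda$-modules $F\leftarrow L\to F'$ that are homotopy equivalences over $Q$.
\end{lemma}

\begin{proof}
Let $\bar\Lambda=\Lambda/Q$, a bounded complex of free $Q$-modules of finite rank in degrees at
most $-1$. Consider the normalized bar construction relative to $Q$,
$$L=\bigoplus_{p\ge0}\Lambda\otimes_QG_p,\quad\text{where }
G_p=(\bar\Lambda[1])^{\otimes_Qp}\otimes_QF.$$
The augmentation $L\to F$ is a morphism of dg $\Lambda$-modules. It is a homotopy equivalence over
$Q$, with inverse the inclusion $j:F=1\otimes G_0\to L$.

Let $L_p$ be the dg submodule given by the summands of index at most $p$. The map $f$ extends to a
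morphism of dg $\Lambda$-modules $L_0=\Lambda\otimes_QF\to F'$. For $p\ge1$, there is an exact
sequence of complexes
$$0\to\Hom^\bullet_Q(G_p,F')\to\Hom^\bullet_\Lambda(L_p,F')\to
\Hom^\bullet_\Lambda(L_{p-1},F')\to0.$$
The complex $G_p$ is an iterated cone of complexes $F\langle d\rangle[m]$ with $m\ge2$, so
$H^1\Hom^\bullet_Q(G_p,F')=0$. Consequently, every morphism $L_{p-1}\to F'$ extends to $L_p$. By
induction, we obtain $\tilde f:L\to F'$ with $\tilde fj=f$. It follows that $\tilde f$ is a
homotopy equivalence over $Q$.
\end{proof}

\begin{rem}
The obstruction in Proposition \ref{pr:false}(2) is torsion in Hochschild homology. Suppose the
modules $\HH_i(\theta_{s_1}\cdots\theta_{s_n})$ are all free over $P$, as happens in
characteristic zero in type $A$ \cite{Ra} and in finite dihedral types \cite{Li}. Then, for
$M\in\CB_S$, the isomorphisms of Theorem \ref{th:main}(2) are between bounded complexes of free
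modules, so they come from homotopy equivalences.
\end{rem}

\begin{thebibliography}{GoHoMe}
\bibitem[Ab]{Ab} N.~Abe, \emph{A homomorphism between Bott--Samelson bimodules},
Nagoya Math. J. {\bf 256} (2024), 761--784.
\bibitem[AcRiVa]{AcRiVa} P.~Achar, S.~Riche and C.~Vay, \emph{Mixed perverse sheaves on flag
varieties for Coxeter groups}, Canad. J. Math. {\bf 72} (2020).
\bibitem[Go]{Go} Y.~Gomi, \emph{The Markov traces and the Fourier transforms},
J. Algebra {\bf 303} (2006).
\bibitem[GoHo]{GoHo} E.~Gorsky and M.~Hogancamp, \emph{Hilbert schemes and $y$-ification of
Khovanov--Rozansky homology}, Geom. Topol. {\bf 26} (2022).
\bibitem[GoHoMe]{GoHoMe} E.~Gorsky, M.~Hogancamp and A.~Mellit, \emph{Tautological classes and
symmetry in Khovanov--Rozansky homology}, arXiv:2103.01212.
\bibitem[Ho]{Ho} M.~Hogancamp, \emph{Categorified Young symmetrizers and stable homology of torus
links}, Geom. Topol. {\bf 22} (2018).
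\bibitem[Kh]{Kh} M.~Khovanov, \emph{Triply-graded link homology and Hochschild homology of Soergel
bimodules}, Internat. J. Math. {\bf 18} (2007).
\bibitem[KhRo]{KhRo} M.~Khovanov and L.~Rozansky, \emph{Matrix factorizations and link homology
II}, Geom. Topol. {\bf 12} (2008).
\bibitem[Kr]{Kr} D.~Krasner, \emph{Integral HOMFLY-PT and $sl(n)$-link homology},
Int. J. Math. Math. Sci. (2010).
\bibitem[La]{La} T.~Lasy, \emph{Markov property and Khovanov--Rozansky homology: Coxeter case},
arXiv:1202.5547.
\bibitem[Li]{Li} C.~Li, \emph{The two-color Ext Soergel calculus}, arXiv:2211.07802.
\bibitem[Ra]{Ra} J.~Rasmussen, \emph{Some differentials on Khovanov--Rozansky homology},
Geom. Topol. {\bf 19} (2015).
\bibitem[Rou1]{Rou1} R.~Rouquier, \emph{Categorification of $\mathfrak{sl}_2$ and braid groups},
Contemp. Math. {\bf 406} (2006).
\bibitem[Rou2]{Rou2} R.~Rouquier, \emph{Khovanov--Rozansky homology and $2$-braid groups},
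arXiv:1203.5065, version of March 2012.
\bibitem[Sa]{Sa} C.~Sandvik, \emph{Relative Serre duality for Coxeter groups}, arXiv:2604.06084.
\bibitem[WeWi]{WeWi} B.~Webster and G.~Williamson, \emph{The geometry of Markov traces},
Duke Math. J. {\bf 160} (2011).
\end{thebibliography}

\end{document}
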